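# Half cube homology representations via the chain complex of the cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C_{n,k}$ be the complex left when the open half cube shaped faces of dimension at least $k$ are removed from the $n$-dimensional half cube. R.M. Green found the character of the Coxeter group $W(D_n)$ on the homology of $C_{n,k}$, and showed that it is multiplicity free. We give a short direct proof. The homology is a group of cycles in the ordinary cube, and a single change of basis splits this group, over $\mathbb C$, into its irreducible constituents. We also recover Green's branching rule and his description of the restriction to $\mathfrak S_n$, and we show that his isomorphism with the homology of the complement of the $k$-equal arrangement holds over $\mathbb Z$.

## 1. Introduction

The half cube $\mathrm h\gamma_n$ is the convex hull of the *even* vertices of the cube $\gamma_n=[-1,1]^n$, meaning those with an even number of negative coordinates. Some of its faces are smaller half cubes. For $n\ge4$ and $3\le k\le n$, discarding the relative interiors of all such faces of dimension at least $k$ leaves a CW complex $C_{n,k}$, on which $W(D_n)$ acts. Green [10] used discrete Morse theory to show that the reduced homology of $C_{n,k}$ lives in degree $k-1$. The main theorem of the sequel [11, Theorem 4.4] decomposes this homology into distinct irreducible representations, each labelled by a hook and a row.

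The proof in [11] computes the characters of the spaces spanned by the half cube shaped faces, by a two-stage induction that uses Littlewood–Richardson formulae in type $D$ and the Pieri rule. The Hopf trace formula and the vanishing theorem of [10] then express the answer as an alternating sum, most of whose terms cancel. Green and Harper [12] later studied the same complexes by means of a Morse matching. Recently, Galetto, Montaño and Wellner [8] found the same kind of constituents in the homology of Vietoris–Rips complexes of the cube, using induced representations, the Pieri rule and a spectral sequence.

Our proof of Green's theorem (Theorem 4.1) has two steps.

(i) The cells removed from the half cube have the same chain complex as the faces of the cube of dimension at least $k$. Hence $H_{k-1}(C_{n,k})$ is the group of $(k-1)$-cycles of the cube (Lemma 3.2).

(ii) If the endpoints of $[-1,1]$ are replaced by their sum and difference, the chain complex of the cube becomes a direct sum of exterior algebras (Lemma 3.3). Its cycles then appear as the very modules that are used to define the irreducible characters.

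The only prerequisites are cellular homology and the standard construction of the irreducible representations. We need no trace formula, no Littlewood–Richardson or Pieri rule, and no result from [10] or [11]. In particular, we do not classify the faces of the half cube, and the vanishing theorem of [10] is a by-product.

The cubical side of the argument has precedents. Stanley [15] determined the homology representations of the rank-selected face posets of the cross-polytope, which by duality cover the skeleta of the cube. The basis in (ii) is the Laplacian eigenbasis of the cube; compare Duval, Klivans and Martin [7]. The resulting splitting is a chain-level instance of the decomposition of real moment-angle complexes due to Bahri, Bendersky, Cohen and Gitler [2], which was treated equivariantly by Al-Raisi [1] and by Cho, Choi and Kaji [6]. What we add is the reduction (i), and the observation that it leaves only a few lines of linear algebra to do.

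Green also compared $C_{n,k}$ with the space $M^{\mathbb R}_{n,k}$ of points of $\mathbb R^n$ having no $k$ equal coordinates. By matching his character with one computed by Peeva, Reiner and Welker [14], he showed that $H_{k-1}(C_{n,k};\mathbb C)$ and $H_{k-2}(M^{\mathbb R}_{n,k};\mathbb C)$ are isomorphic $\mathfrak S_n$-modules. Baryshnikov, Klivans and Kosar [3] have since explained geometrically why the dimension of the second space is a Betti number of a skeleton of the cube. In Theorem 4.3 (ii), which is not needed for the main theorem, we construct an equivariant isomorphism over $\mathbb Z$ without appealing to [14].

## 2. Representations of Coxeter groups of classical type

Let $\mathbf n=\{1,\dots,n\}$ and let $u_1,\dots,u_n$ be the standard basis of $\mathbb R^n$. The group $W(B_n)$ consists of the signed permutations of this basis. Let $\tau:W(B_n)\to\{\pm1\}$ be the product of the signs. Its kernel is $W(D_n)$, which contains the group $\mathfrak S_n$ of unsigned permutations.

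We recall how the irreducible complex representations are labelled; see [13, §4] and [9, §§5.5–5.6]. Those of $\mathfrak S_m$ are the Specht modules $S^\lambda$, where $S^\lambda$ is spanned by the polytabloids of shape $\lambda$. We let $W(B_m)$ act on $S^\lambda$ by forgetting signs. For $|\mu|=n-m$ and $|\nu|=m$, the irreducible character $\chi^{(\mu,\nu)}$ of $W(B_n)$ is by definition that of

$$
\bigl(S^\mu\boxtimes(\tau\otimes S^\nu)\bigr)\uparrow_{W(B_{n-m})\times W(B_m)}^{W(B_n)}. \tag{1}
$$

If $\mu\ne\nu$, it restricts to an irreducible character $\chi^{\{\mu,\nu\}}$ of $W(D_n)$, and different unordered pairs give different characters.

For $T\subseteq\mathbf n$, let $V_T$ be the complex vector space with basis $\{y_i:i\in T\}$. Let $E_T\subseteq V_T$ consist of the vectors with coefficient sum zero. When $T=\{1,\dots,m\}$, we write $E_m$ for $E_T$; this is the reflection representation of $\mathfrak S_m$. Let $\delta$ be the antiderivation of the exterior algebra $\bigwedge V_T$ that sends each $y_i$ to $1$:

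$$
\delta(y_{i_1}\wedge\cdots\wedge y_{i_l})=\sum_{r=1}^l(-1)^{r-1}\,y_{i_1}\wedge\cdots\wedge\widehat{y_{i_r}}\wedge\cdots\wedge y_{i_l}.
$$

The next lemma is classical (compare [9, Proposition 5.4.12]), but we include its proof.

**Lemma 2.1.** *Let $|T|=m$ and $k\ge2$. The kernel of $\delta$ on $\bigwedge^{k-1}V_T$ is $\bigwedge^{k-1}E_T$. It is zero if $m<k$. If $m\ge k$, it is the Specht module of shape $[m-k+1,1^{k-1}]$ for the symmetric group on $T$.*

*Proof.* We may assume that $T$ has an element $t$. Every element of $\bigwedge V_T$ is uniquely of the form $\alpha+y_t\wedge\beta$ with $\alpha,\beta\in\bigwedge E_T$, and $\delta$ sends it to $\beta$. So the kernel and the image of $\delta$ both equal $\bigwedge E_T$. Since $\dim E_T=m-1$, this proves the first two assertions.

Identify a tabloid of shape $[m-k+1,1^{k-1}]$ whose lower rows contain $i_2,\dots,i_k$ with the tensor $y_{i_2}\otimes\cdots\otimes y_{i_k}$. The polytabloid of a tableau with first column $i_1,\dots,i_k$ is then

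$$
\sum_{\sigma\in\mathfrak S_k}\operatorname{sgn}(\sigma)\,y_{i_{\sigma(2)}}\otimes\cdots\otimes y_{i_{\sigma(k)}}.
$$

This is $\delta(y_{i_1}\wedge\cdots\wedge y_{i_k})$, written as an alternating tensor. Hence the polytabloids span $\delta(\bigwedge^kV_T)=\bigwedge^{k-1}E_T$. $\square$

## 3. The half cube and the cube

Homology has integer coefficients unless we indicate otherwise. The $l$-th cellular chain group of a polytope is generated by the pairs $(F,\omega)$, where $F$ is an $l$-face and $\omega$ is an orientation of its affine hull, subject to $(F,-\omega)=-(F,\omega)$. We represent orientations by nonzero $l$-vectors, up to positive scalars. A linear symmetry $g$ sends $(F,\omega)$ to $(gF,g\omega)$, and

$$
\partial(F,\omega)=\sum_{F'}(F',\omega'),\qquad \omega=v\wedge\omega', \tag{2}
$$

where $F'$ runs over the facets of $F$ and $v$ is the outward normal to $F'$ in $F$. We write $Q_*$ for the chain complex of the cube $\gamma_n$.

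A face $F$ of $\gamma_n$ is specified by a set $S\subseteq\mathbf n$ of free coordinates, together with the values $\epsilon_j=\pm1$ of the coordinates $j\notin S$. Because $\mathrm h\gamma_n\subseteq\gamma_n$, the set $\mathrm hF=F\cap\mathrm h\gamma_n$ is a face of $\mathrm h\gamma_n$, and its vertices are the even vertices of $F$. The faces $\mathrm hF$ with $\dim F\ge3$ are called *half cube shaped*. They are the faces denoted by $\Pi(L(\mathbf v,S))$ in [11].

**Lemma 3.1.** *If $\dim F\ge3$, then $\mathrm hF$ has the same affine hull as $F$, and every face of $\mathrm h\gamma_n$ containing $\mathrm hF$ is half cube shaped.*

*Proof.* Let $p$ be an even vertex of $F$, and let $a_i$ $(i\in S)$ be the edge vectors of $F$ at $p$. The points $p+a_i+a_j$ with $i\ne j$ are even vertices of $F$. For distinct $i,j,l\in S$ we have $2a_i=(a_i+a_j)+(a_i+a_l)-(a_j+a_l)$, which proves the first assertion.

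Suppose that the face $G$ of $\mathrm h\gamma_n$ on which a linear functional $f$ is maximal contains $\mathrm hF$. Then $f$ is constant on $F$, so it is independent of some coordinate, and therefore attains its maximum over $\gamma_n$ at an even vertex. Thus $G=\mathrm hF'$, where $F'$ is the face of $\gamma_n$ on which $f$ is maximal, and $\dim F'\ge\dim G\ge3$. $\square$

From now on, let $n\ge4$ and $3\le k\le n$. By Lemma 3.1, the faces of $\mathrm h\gamma_n$ other than the $\mathrm hF$ with $\dim F\ge k$ form a $W(D_n)$-stable subcomplex. This is $C_{n,k}$.

**Lemma 3.2.** *The reduced homology of $C_{n,k}$ vanishes outside degree $k-1$, and there are isomorphisms of $\mathbb ZW(D_n)$-modules*

$$
H_{k-1}(C_{n,k})\ \cong\ Q_k/\partial Q_{k+1}\ \cong\ \ker(\partial:Q_{k-1}\to Q_{k-2}).
$$

*Proof.* The map $F\mapsto\mathrm hF$ sends the faces of $\gamma_n$ of dimension at least $k$ onto the cells of $\mathrm h\gamma_n$ outside $C_{n,k}$. It preserves affine hulls, so it is a bijection that respects dimensions, orientations and incidences. It also preserves outward normals, because $\mathrm hF\subseteq F$. By (2), it identifies the relative chain complex of $(\mathrm h\gamma_n,C_{n,k})$, equivariantly, with

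$$
0\to Q_n\to\cdots\to Q_{k+1}\to Q_k\to0 .
$$

The cube is contractible, so $Q_*$ is exact in positive degrees. The only homology of the displayed complex is therefore $Q_k/\partial Q_{k+1}$, in degree $k$, and $\partial$ maps this isomorphically onto the cycles in $Q_{k-1}$. The half cube is contractible too, so the connecting map $H_l(\mathrm h\gamma_n,C_{n,k})\to\widetilde H_{l-1}(C_{n,k})$ is an equivariant isomorphism for every $l$. $\square$

To find the cycles of the cube, we work in the algebra $\mathbb C[x_1,\dots,x_n]\otimes\bigwedge V_{\mathbf n}$, with $\delta$ extended $\mathbb C[x_1,\dots,x_n]$-linearly. The group $W(B_n)$ acts by algebra automorphisms: if $gu_i=\pm u_j$, then

$$
gx_i=\pm x_j,\qquad gy_i=y_j .
$$

Write $x_T=\prod_{i\in T}x_i$.

**Lemma 3.3.** *There is a $W(B_n)$-equivariant isomorphism of chain complexes*

$$
\Phi:(Q_*\otimes\mathbb C,\ \partial)\ \longrightarrow\ \Bigl(\bigoplus_{T\subseteq\mathbf n}x_T\,{\textstyle\bigwedge^*}V_T,\ \delta\Bigr).
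$$

*Proof.* Let $F$ be the face with free coordinates $S=\{i_1,\dots,i_l\}$ and fixed values $\epsilon_j$, oriented by $u_{i_1}\wedge\cdots\wedge u_{i_l}$. Define

$$
\Phi(F)=\prod_{j\notin S}\frac{1+\epsilon_jx_j}{2}\ \cdot\ (x_{i_1}y_{i_1})\wedge\cdots\wedge(x_{i_l}y_{i_l}).
$$

This is equivariant, because both $x_i$ and $x_iy_i$ transform like $u_i$.

For fixed $S$, the $2^{n-l}$ products over $j\notin S$ form a basis for the span of the squarefree monomials in the variables $x_j$, $j\notin S$. So $\Phi$ takes the faces with free set $S$ to a basis for the span of the elements $x_T\,y_{i_1}\wedge\cdots\wedge y_{i_l}$ with $T\supseteq S$. Summing over $S$ shows that $\Phi$ is bijective.

Finally, (2) gives $\partial F=\sum_r(-1)^{r-1}(F_r^+-F_r^-)$, where $F_r^\pm$ is the facet on which coordinate $i_r$ equals $\pm1$, oriented by omitting $u_{i_r}$. Since

$$
\frac{1+x_i}{2}-\frac{1-x_i}{2}=x_i=\delta(x_iy_i),
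$$

we have $\Phi\partial=\delta\Phi$. $\square$

## 4. Main results

**Theorem 4.1** (Green [11, Theorem 4.4]). *Let $n\ge4$ and $3\le k\le n$. The character of $W(D_n)$ on $H_{k-1}(C_{n,k};\mathbb C)$ is*

$$
\chi_D(n,k)=\sum_{e=0}^{n-k}\chi^{\{[e+1,1^{k-1}],\,[n-k-e]\}},
$$

*and the summands are distinct irreducible characters.*

*Proof.* Lemmas 3.2, 3.3 and 2.1 give an isomorphism of $W(D_n)$-modules

$$
H_{k-1}(C_{n,k};\mathbb C)\ \cong\ U(n,k):=\bigoplus_{T\subseteq\mathbf n}x_T\,{\textstyle\bigwedge^{k-1}}E_T, \tag{3}
$$

in which the nonzero summands are those with $|T|\ge k$.

The group $W(B_n)$ permutes the summands with $|T|=k+e$ transitively, and the stabilizer of one of them is $W(B_{n-k-e})\times W(B_{k+e})$. The first factor acts trivially on this summand. The second acts on $x_T$ by $\tau$, and on $\bigwedge^{k-1}E_T$ as on $S^{[e+1,1^{k-1}]}$. The sum of these summands is therefore the module (1) with $\mu=[n-k-e]$ and $\nu=[e+1,1^{k-1}]$.

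Here $\mu$ has at most one row and $\nu$ has $k>1$ rows. Hence $\mu\ne\nu$, and the unordered pair $\{\mu,\nu\}$ determines $e$. Restricting to $W(D_n)$ completes the proof. $\square$

Taking dimensions in (3) gives the Betti number $\sum_{m=k}^n\binom nm\binom{m-1}{k-1}$, which is the expression found by Björner and Welker [5] for $M^{\mathbb R}_{n,k}$.

The formulae defining $U(n,k)$ and $\chi_D(n,k)$ make sense whenever $2\le k\le n$, and the proof above shows that $U(n,k)$ affords $\chi_D(n,k)$ throughout this range.

**Corollary 4.2** ([11, Corollary 4.6]). *If $3\le k<n$, then*

$$
\chi_D(n,k)\downarrow^{W(D_n)}_{W(D_{n-1})}=2\chi_D(n-1,k)+\chi_D(n-1,k-1).
$$

*Proof.* The summands of (3) indexed by subsets of $\{1,\dots,n-1\}$ form $U(n-1,k)$. For each nonempty such subset $T$, we have $E_{T\cup\{n\}}=E_T\oplus\mathbb Cz_T$, where $z_T=\sum_{i\in T}(y_i-y_n)$. Hence

$$
{\textstyle\bigwedge^{k-1}}E_{T\cup\{n\}}={\textstyle\bigwedge^{k-1}}E_T\ \oplus\ z_T\wedge{\textstyle\bigwedge^{k-2}}E_T .
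$$

For $T=\emptyset$, all three exterior powers vanish. Each $g\in W(D_{n-1})$ fixes $x_n$ and sends $z_T$ to $z_{gT}$, so the remaining summands of (3) form a copy of $U(n-1,k)\oplus U(n-1,k-1)$. $\square$

Part (i) of the next theorem, and part (ii) with complex coefficients, make up [11, Theorem 4.7].

**Theorem 4.3.** *Let $n\ge4$ and $3\le k\le n$.*

(i) *As a $\mathbb C\mathfrak S_n$-module, $H_{k-1}(C_{n,k};\mathbb C)$ is isomorphic to*

$$
\bigoplus_{e=0}^{n-k}\Bigl(\mathrm{id}\boxtimes{\textstyle\bigwedge^{k-1}}E_{k+e}\Bigr)\uparrow_{\mathfrak S_{n-k-e}\times\mathfrak S_{k+e}}^{\mathfrak S_n},
$$

*where $\mathrm{id}$ is the trivial module.*

(ii) *The $\mathbb Z\mathfrak S_n$-modules $H_{k-1}(C_{n,k})$ and $H_{k-2}(M^{\mathbb R}_{n,k})$ are isomorphic. Over $\mathbb C$, they are also isomorphic to $H^{k-2}(M^{\mathbb R}_{n,k};\mathbb C)$.*

*Proof.* Part (i) is read off from (3): the group $\mathfrak S_n$ permutes the summands with $|T|=k+e$ transitively, and the stabilizer of $T$ fixes $x_T$.

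For (ii), write $M=M^{\mathbb R}_{n,k}$. Complex representations of $\mathfrak S_n$ are self-dual, so by Lemma 3.2 it suffices to identify $H_{k-2}(M)$ with $Q_k/\partial Q_{k+1}$.

Let $P$ be the permutohedron, the convex hull of the $\mathfrak S_n$-orbit of $(1,2,\dots,n)$. Its faces correspond to the ordered partitions $(B_1|\cdots|B_r)$ of $\mathbf n$ [16, Example 0.10]. At the vertices of such a face, the smallest values occupy the positions $B_1$, the next smallest occupy $B_2$, and so on. The face has dimension $\sum_j(|B_j|-1)$, and its facets are obtained by splitting one block into two consecutive blocks.

Let $P_k$ be the subcomplex of faces whose blocks all have size less than $k$. This is a standard model for $M$ (see [4]); we recall why, in order to keep track of the group action. Consider an open simplex in the barycentric subdivision of $\partial P$, given by a chain of faces with smallest member $G$. At any of its points, two coordinates are equal exactly when they belong to the same block of $G$. So $M\cap\partial P$ is the open star of the subdivision of $P_k$, which is a full subcomplex, and it deformation retracts onto $P_k$. In turn, $M$ deformation retracts onto $M\cap\partial P$, by dilation and by translation along $(1,\dots,1)$. Thus the equivariant inclusion $P_k\subseteq M$ is a homotopy equivalence.

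Let $R_*$ be the relative chain complex of $(P,P_k)$. It vanishes below degree $k-1$, and $P$ is contractible, so

$$
H_{k-2}(M)\cong H_{k-1}(P,P_k)=R_{k-1}/\partial R_k .
$$

Suppose that a face $G$ of $P$ has exactly one block $B$ that is not a singleton. Let $F$ be the face of the cube that has free set $B$, value $-1$ on the blocks before $B$, and value $+1$ on the blocks after $B$. The directions of $F$ are spanned by those of $G$ and the vector $u_B=\sum_{i\in B}u_i$, so we may define

$$
\theta(G,\omega)=(F,\ u_B\wedge\omega).
$$

This gives an $\mathfrak S_n$-equivariant surjection $\theta:R_{k-1}\to Q_k$. Its kernel is spanned by the differences $(G,\omega)-(G',\omega)$ in which $G'$ arises from $G$ by exchanging two consecutive singleton blocks. There are two kinds of $k$-face $G$ outside $P_k$.

(a) The non-singleton blocks of $G$ have sizes $k$ and $2$. Since $k\ge3$, the only facets outside $P_k$ are the two obtained by splitting the block of size $2$, and their outward normals are opposite. So $\partial G$ is, up to sign, one of the differences above, and every such difference occurs.

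(b) The only non-singleton block $B$ of $G$ has size $k+1$. A facet $G'$ outside $P_k$ is obtained by splitting off one element $i\in B$ and placing it after $B\setminus\{i\}$ (put $\epsilon=1$) or before it (put $\epsilon=-1$). The outward normal to $G'$ is $v=\epsilon\bigl(u_i-u_B/(k+1)\bigr)$, and $\theta$ takes $G'$ to the facet of $F$ with outward normal $\epsilon u_i$. If $\omega=v\wedge\omega'$, then

$$
u_B\wedge\omega=-\,\epsilon u_i\wedge\bigl(u_{B\setminus\{i\}}\wedge\omega'\bigr).
$$

By (2), it follows that $\theta\partial(G,\omega)=-\partial\theta(G,\omega)$. Every $(k+1)$-face $F$ of the cube arises from such a $G$.

Together, (a) and (b) show that $\ker\theta\subseteq\partial R_k$ and $\theta(\partial R_k)=\partial Q_{k+1}$. Hence $\theta$ induces an equivariant isomorphism $R_{k-1}/\partial R_k\cong Q_k/\partial Q_{k+1}$. $\square$
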